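\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\title{Ampleness of the Twisted Cotangent Bundle of Complex Hyperbolic Manifolds modulo Totally Geodesic Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bp}{\mathbf{B}_{+}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Zb}{\overline{Z}}
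\newcommand{\W}{\mathcal{W}}
\newcommand{\Cot}{\Omega^{1}_{\Xb}}
\newcommand{\lgcot}{\Omega^{1}_{\Xb}(\log D)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
Let $\Xb$ be the smooth toroidal compactification of a cusped complex hyperbolic manifold $X=\Gamma\backslash\B^n$, with boundary $D$. Memariansorkhabi proved that $\lgcot\la-rD\ra$ is ample for $0<r<d/4\pi$, where $d$ is the uniform depth of cusps. We describe what happens beyond this range. For every congruence lattice and every rational $r>0$, the bundle is ample modulo a disjoint union of totally geodesic subvarieties of volume at most $Cr^{\kappa}$, where $C$ and $\kappa$ depend only on $n$. Conversely, every noncompact totally geodesic subvariety of volume at most $r/n!$ lies in the non-ample locus. Thus, away from a proper totally geodesic subvariety, the depth can be replaced by a power of the volume of $X$. For surfaces we compute the non-ample locus exactly in this range. The proofs rest on a relative form of the depth theorem that needs no arithmeticity.
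\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a noncompact locally symmetric variety with toroidal compactification $\Xb$ and boundary divisor $D$. Much of what is known about the hyperbolicity of $\Xb$ comes from asking how large a multiple of $D$ can be subtracted from $K_{\Xb}+D$, or from $\lgcot$, before positivity is lost. See \cite{BT18b} for Hilbert modular varieties, \cite{BT18a,Cad,Mem} for ball quotients, and \cite{Bru} for the general case.

In this paper $X=\Gamma\backslash\B^n$ is a complex hyperbolic manifold with cusps, of dimension $n\ge2$, whose toroidal compactification has no orbifold points. Let $d$ be the uniform depth of its cusps, which measures the largest disjoint embedded horoball neighborhoods. Bakker and Tsimerman \cite{BT18a} proved that $K_{\Xb}+D-(n+1)rD$ is ample for $0<r<d/4\pi$. Memariansorkhabi \cite[Theorem A]{Mem} proved that the $\Q$-vector bundle $\lgcot\la-rD\ra$ is ample in the same range.

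A single pair of nearby horoballs makes $d$ small, however large $X$ is. Our first result allows such pairs, provided that they lie along a totally geodesic subvariety $Z\subsetneq X$. We attach two numbers to $Z$ (Definition \ref{relative}). The \emph{relative depth} $d_Z\ge d$ ignores overlaps between horoballs centered on the same lift of $Z$. The \emph{width} $w_Z$ measures the largest embedded collar of $Z$.

\begin{thmx}\label{A}
Let $Z\subsetneq X$ be a totally geodesic subvariety with $w_Z>0$, and let $r>0$ be a rational number such that
\begin{equation}\label{range}
4\pi r\Big(\frac1{d_Z}+\frac{14}{w_Z^{1/(2n+1)}}\Big)<1.
\end{equation}
Then $\lgcot\la-rD\ra$ is ample modulo $\Zb$. It is ample if and only if
$$K_{\Yb}+\big(1-(\dim Y+1)r\big)D_{|\Yb}$$
is ample for every component $Y$ of $Z$.
\end{thmx}

For $Z=\emptyset$ we have $d_Z=d$ and $w_Z=\infty$, and we recover \cite[Theorem A]{Mem}. Our main result says that for congruence lattices a suitable $Z$ exists for every $r$, with no assumption on the depth. Volumes are taken in holomorphic sectional curvature $-1$.

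\begin{thmx}\label{B}
There are constants $C,\kappa>0$, depending only on $n$, with the following property. Let $\Gamma$ be a congruence lattice and let $R>0$. Then there is a totally geodesic subvariety $Z\subset X$, whose irreducible components are disjoint, noncompact and of volume at most $CR^{\kappa}$, such that
$$\lgcot\la-rD\ra$$
is ample modulo $\Zb$ for all rational $r\in(0,R]$. Conversely, every irreducible noncompact totally geodesic subvariety of volume at most $r/n!$ lies in the augmented base locus of $\lgcot\la-rD\ra$.
\end{thmx}

The constants do not depend on the imaginary quadratic field, the hermitian form or the type of level structure. The case $Z=X$ can occur only if $\vol(X)\le CR^\kappa$, so the volume takes the place of the depth:

\begin{corx}\label{C}
There are $c,\delta>0$, depending only on $n$, such that for every congruence lattice $\Gamma$ there is a totally geodesic subvariety $Z\subsetneq X$ for which $\lgcot\la-rD\ra$ is ample modulo $\Zb$ for all rational $r$ with
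$$0<r\le c\vol(X)^{\delta}.$$
\end{corx}

No improvement of the constant $4\pi$ could give this. In the analogues of the modular towers $X_1(k)$ described in Remark \ref{examples}, the volume tends to infinity while the depth and the ample range both stay bounded. In particular $Z$ cannot be omitted. The same remark shows that the congruence hypothesis cannot be omitted, and that $\delta\le1/(n^2+2n)$. So a power of the volume is the correct form for the range. We do not determine the best exponent, and the one given by our proof decays at least exponentially in $n$.

For surfaces the description is exact.

\begin{corx}\label{D}
Let $n=2$, let $\Gamma$ be a congruence lattice, and let $0<r\le c\vol(X)^\delta$ be rational. The augmented base locus of $\lgcot\la-rD\ra$ is the union of the closures of the totally geodesic curves whose normalization has genus $g$ and $k\ge1$ punctures with
$$\frac12+\frac{g-1}{k}\le r.$$
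\end{corx}

Brunebarbe \cite{Bru} and Cadorel \cite{Cad} obtained positivity of $\Cot$ on covers that are highly ramified at every cusp. In \cite{Mem} it is deduced from $d>4\pi$; the thesis \cite{Thesis} states the threshold $2\pi$. Memariansorkhabi and Yeung \cite{MY} showed that some such condition is needed in every dimension, by constructing rational curves that meet $X$. Their curves are totally geodesic. The next result shows that, with finitely many exceptions, totally geodesic subvarieties and the boundary are the only obstructions.

\begin{corx}\label{E}
For all but finitely many congruence quotients $X$ of dimension $n$, the subvariety $Z$ of Corollary \ref{C} has the following properties.
\begin{enumerate}
\item $\Cot\la-rD\ra$ is ample modulo $\Zb\cup D$ for rational $0\le r\le c\vol(X)^\delta-1$.
\item Every irreducible subvariety $V\not\subset\Zb\cup D$ is of general type. If $V$ meets $D$, its canonical volume is at least $c'\vol(X)^\delta$, where $c'>0$ depends only on $n$.
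\item Every nonconstant holomorphic map $\C\to\Xb$ has image in $\Zb\cup D$.
\end{enumerate}
\end{corx}

To prove Theorem \ref{A} we add up the horoball weights of \cite{BT18a,Mem} over horoballs that may overlap. The negative curvature created by the overlaps is cancelled by a weight with a logarithmic pole along $Z$. Weights with poles along totally geodesic submanifolds were used by Hwang and To \cite{HT}, and were combined with arithmetic repulsion of special subvarieties by Bakker and Tsimerman \cite{BT16}. To prove Theorem \ref{B} we show that two nearby totally geodesic subvarieties of small height lie in a larger one of polynomially bounded height. The maximal ones therefore have wide collars. This step uses an effective form, for groups generated by transvections, of the strong approximation theorem of Weisfeiler and Nori \cite{Wei,Nor}, which we prove directly.

\section*{Outline of the paper}
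In \S\ref{back} we fix notation and define the relative depth and the width. In \S\ref{weights} we construct the weight function, and in \S\ref{loci} we collect facts on base loci. Theorem \ref{A} is proved in \S\ref{pos}. The arithmetic estimates are in \S\ref{arith}. Theorem \ref{B} and Corollaries \ref{C} and \ref{D} are proved in \S\ref{cong}, and Corollary \ref{E} in \S\ref{hyp}.

\section{Background}\label{back}

\subsection{Complex Unit Ball}
We refer to \cite{Gol} for the standard facts below. Let $\la\,,\ra$ be a hermitian form of signature $(n,1)$ on $\C^{n+1}$, linear in the first variable, and put $Q(x)=-\la x,x\ra$. Then $\B^n$ is the set of lines on which $Q>0$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the K\"ahler form is $4\pi\theta$, where
$$\theta=-dd^c\log Q.$$
A metric ball of radius $t$ has volume proportional to $\sinh^{2n}(t/2)$.

A point $x\in\B^n$ defines a hermitian norm $\|v\|_x^2=\la v,v\ra+2|\la v,x\ra|^2/Q(x)$, obtained by changing the sign of the form on the line $x$. We have
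\begin{equation}\label{norms}
|\la v,v'\ra|\le\|v\|_x\|v'\|_x,\qquad \max_{v\ne0}\frac{\|v\|_y^2}{\|v\|_x^2}=e^{\dist(x,y)},
\end{equation}
and the maximum is attained in the span of $x$ and $y$.

A subspace $W$ is \emph{indefinite} if it has signature $(m,1)$ with $m\ge1$. It defines a totally geodesic $m$-ball $\B_W$. Write $x=x'+x''$ with $x'\in W$ and $x''\in W^\perp$, and put
$$f_W(x)=\frac{\la x'',x''\ra}{Q(x)}=\frac{Q(x')}{Q(x)}-1=\sinh^2\frac{\dist(x,\B_W)}2 .$$
A \emph{totally geodesic subvariety} of $X$ is a closed algebraic subset which is a finite, possibly empty, union of images of such balls.

\subsection{Siegel Domain}
For a null vector $p\ne0$ put
$$N_p(v)=i\la v,p\ra p,\qquad T_p=1+N_p,\qquad u_p(x)=\|p\|_x^{-2}=\frac{Q(x)}{2|\la x,p\ra|^2}.$$
Choose a null vector $p'$ with $\la p,p'\ra=i$, and write $x=zp+\sqrt2\,\zeta+p'$ with $\zeta\in\{p,p'\}^\perp\cong\C^{n-1}$. In these Siegel coordinates
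$$u_p=\operatorname{Im}z-|\zeta|^2,\qquad \theta=-dd^c\log u_p,\qquad T_p(\zeta,z)=(\zeta,z+1).$$
We set $\eta_p=-dd^cu_p=dd^c|\zeta|^2\ge0$. Another choice of $p'$ changes $\zeta$ by a Euclidean motion. If $W$ is indefinite and contains $p$, then by taking $p'\in W$ we see that there is an affine subspace $\Pi_W\subset\C^{n-1}$ with
\begin{equation}\label{vertical}
\B_W=\{\zeta\in\Pi_W\},\qquad f_W\,u_p=\dist(\zeta,\Pi_W)^2 .
\end{equation}

\subsection{Depth of cusps}
A null vector $p$ is a \emph{cusp vector} if $T_p$ generates the group of those vertical translations $1+tN_p$, $t\in\R$, whose image lies in $\Gamma$. Each parabolic fixed point is spanned by a cusp vector, unique up to a scalar of modulus one. We identify cusp vectors that differ by such a scalar. The horoball of depth $a$ at $p$ is
$$B_p(a)=\{u_p>1/a\}.$$
The uniform depth $d$ is the largest $a$ for which these horoballs are pairwise disjoint. By Shimizu's lemma $d\ge1$; see \cite{Par,BT18a}. We put $u=\max_pu_p$, the maximum being over all cusp vectors. This function is continuous and $\Gamma$-invariant, and it equals $u_p$ on the closure of $B_p(1)$.

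\begin{Lemma}\label{horoballs}
\begin{enumerate}
\item If $p\neq p'$ are cusp vectors spanning the plane $P$, then
$$u_pu_{p'}\,|\la p,p'\ra|^2(1+f_P)^2\le1 .$$
Moreover $d=\inf_{p\ne p'}|\la p,p'\ra|$.
\item For $a\ge1$, a point of $\B^n$ lies in at most $(7a)^n$ of the horoballs $B_p(a)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The left side is unchanged by scaling $p'$, so assume $\la p,p'\ra=i$. Then $u_{p'}=u_p/|z|^2$ and $1+f_P=\operatorname{Im}z/u_p$, so the left side is $(\operatorname{Im}z)^2/|z|^2$. Equality holds on the real geodesic from $p$ to $p'$, which gives the formula for $d$.

(ii) Let $x\in B_p(a)$. Take the point at distance $\log 3a$ from $x$ on the ray towards $p$. The ball of radius $\log3$ around it lies in $B_p(1)$, and within distance $\log 9a$ of $x$. These balls are disjoint for different $p$, so their number is at most
$$\Big(\frac{\sinh(\frac12\log9a)}{\sinh(\frac12\log3)}\Big)^{2n}\le\Big(\frac{27a}4\Big)^n.$$
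\end{proof}

\subsection{Toroidal Compactification}
The variety $\Xb$ is smooth and projective \cite{AMRT,Mok}. Near the boundary component at $p$ it has local coordinates $\zeta$ and $q=e^{2\pi iz}$, with $D=\{q=0\}$. The components of $D$ are \'etale quotients of abelian varieties, and $-D_{|D}$ is ample. Put
$$L=\frac1{n+1}(K_{\Xb}+D).$$
Then $L_{|D}\equiv0$, and $L-\epsilon D$ is ample for $0<\epsilon<1/2\pi$ by \cite[Theorem A]{BT18a}. The invariant metric on $L$ has curvature $\theta$ and has local weight $-\log u_p$ near $D$. Hence a $\Gamma$-invariant function $\Phi$ defines a singular metric on $L-rD$, with curvature $\theta+dd^c\Phi$ on $X$ and with local weight
\begin{equation}\label{localweight}
-\log u_p+\Phi-r\log|q|^2
\end{equation}
near $D$.

\subsection{Relative depth and width}
The \emph{collar} of width $w$ of an indefinite subspace $W$ is
$$U_W(w)=\{f_W\cdot\max(1,u)<w\}.$$
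If $W$ contains the cusp vector $p$, then by \eqref{vertical} the collar is given inside $B_p(1)$ by $\dist(\zeta,\Pi_W)^2<w$.

\begin{definition}\label{relative}
Let $\W$ be a $\Gamma$-invariant set of proper indefinite subspaces. Its \emph{relative depth} is the infimum of $|\la p,p'\ra|$ over the pairs of distinct cusp vectors that do not lie in a common member of $\W$. Its \emph{width} is the supremum of the $w\ge0$ such that
\begin{enumerate}
\item the collars $U_W(w)$, $W\in\W$, are pairwise disjoint;
\item $U_W(w)\cap B_p(1)=\emptyset$ for every $W\in\W$ and every cusp vector $p\notin W$.
\end{enumerate}
For a totally geodesic subvariety $Z\subsetneq X$, take $\W$ to be the set of $W$ such that $\B_W$ is an irreducible component of the preimage of $Z$. We denote the resulting numbers by $d_Z$ and $w_Z$.
\end{definition}

Suppose that $\W$ has width greater than $w>0$. A collar $U_W(w)$ that meets a given compact set contains a ball of fixed radius inside a larger compact set. So the collars form a locally finite family, and the image $Z$ of $\bigcup_{\W}\B_W$ is a closed submanifold of $X$. Near the boundary at $p$, its closure is $\{\zeta\in\bigcup_{W\ni p}\Pi_W\}$, and the $\Pi_W$ have disjoint $\sqrt w$-neighborhoods. Thus $\Zb$ is a submanifold of $\Xb$ transverse to $D$. By Chow's theorem, every $\W$ of positive width therefore comes from a totally geodesic subvariety.

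\section{Weight functions}\label{weights}

We begin with the profile of the weight along $Z$. All inequalities between $(1,1)$-forms are in the sense of currents.

\begin{Lemma}\label{profile}
Let $a\ge1$ and $0<\epsilon\le1$. There are $t_0\in(a,4a/\epsilon)$ and a nondecreasing $C^1$ function $g$ on $(0,\infty)$, with $g(t)-\log t$ constant for $t\le a$ and $g(t)=0$ for $t\ge t_0$, such that:
\begin{enumerate}
\item for every proper indefinite $W$, one has $dd^cg(f_W)\ge-\epsilon\theta$ on $\B^n$, and $dd^cg(f_W)\ge\theta$ on $\{f_W<a\}$;
\item $dd^cg(|\xi|^2)\ge-dd^c|\xi|^2$ on $\C^k$, for every $k\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $b=(1+\epsilon)(1+a)$ and $t_0=b/\epsilon-1$. Define $g$ by $g(t_0)=0$ and $tg'(t)=\mu(t)$, where $\mu$ is the continuous function
$$\mu(t)=\begin{cases}1&t\le a,\\ \frac{b}{1+t}-\epsilon& a\le t\le t_0,\\ 0&t\ge t_0.\end{cases}$$
Since $g$ is $C^1$ and piecewise smooth, the levels $a$ and $t_0$ carry no mass, and we may check each range separately.

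(i) On $\{f_W<a\}$ we have $dd^cg(f_W)=dd^c\log\la x'',x''\ra+\theta\ge\theta$. In the middle range, up to a constant,
\begin{align*}
g(f_W)&=(b-\epsilon)\log\frac{f_W}{1+f_W}-\epsilon\log(1+f_W)\\
&=(b-\epsilon)\log\la x'',x''\ra-b\log Q(x')+\epsilon\log Q(x).
\end{align*}
The first two terms are plurisubharmonic, and $dd^c$ of the last is $-\epsilon\theta$.

(ii) Put $s=|\xi|^2$. For $s<a$ the function $g(s)$ is plurisubharmonic. In the middle range,
$$dd^cg(s)=\mu(s)\,dd^c\log s+\mu'(s)\,s^{-1}\tfrac{i}{2\pi}\partial s\wedge\bar\partial s .$$
Here $\mu\ge0$ and $-1\le\mu'\le0$. By Cauchy--Schwarz, $\frac{i}{2\pi}\partial s\wedge\bar\partial s\le s\,dd^cs$.
\end{proof}

\begin{Proposition}\label{weight}
Let $Z\subsetneq X$ be totally geodesic. Suppose that $1\le a\le d_Z$, $0<\tau\le1$ and $4a(7a)^{2n}\le\tau w_Z$. Then there is a $\Gamma$-invariant continuous function $\Phi:\B^n\to[-\infty,0]$, finite outside the preimage of $Z$, such that
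$$(1+\tau)\theta+dd^c\Phi\ge0 .$$
Near the boundary at $p$ it has the form
$$\Phi=\frac a{4\pi}\log|q|^2+\log u_p+h(\zeta),$$
where $h$ is continuous with values in $[-\infty,\infty)$ and is finite outside $\Zb$.
\end{Proposition}

\begin{proof}
Put $M=(7a)^n$, and take $g$ from Lemma \ref{profile} with $\epsilon=\tau/M$. Let $\chi(s)=\log s-s+1$ for $s\ge1$, and $\chi(s)=0$ for $s\le1$. Define
$$\Phi=\sum_p\chi(au_p)+M\Psi,\qquad \Psi=\sum_{W\in\W}\psi_W,\qquad \psi_W=g\big(f_W\max(1,u/M)\big).$$
Since $\chi$ is $C^1$, we have
\begin{equation}\label{horoweight}
dd^c\chi(au_p)=\mathbf 1_{B_p(a)}\,(a\eta_p-\theta).
\end{equation}
On the support of $\psi_W$ we have $f_W\max(1,u)\le t_0M<4aM^2/\tau\le w_Z$. So these supports are disjoint and locally finite, and $\psi_W$ vanishes on $B_p(1)$ unless $p\in W$.

We claim that the current
$$S=M\,dd^c\Psi+\tau\theta+\sum_p\mathbf 1_{B_p(1)}\eta_p$$
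is positive. On the open set $\{u<M\}$ we have $\psi_W=g(f_W)$, and Lemma \ref{profile}(i) applies. On $B_p(1)$, for $p\in W$, equation \eqref{vertical} gives
$$\psi_W=\max\Big(g(f_W),\ g\big(\dist(\zeta,\Pi_W)^2/M\big)\Big).$$
By Lemma \ref{profile}, both functions have $dd^c\ge-\epsilon\theta-\eta_p/M$, and hence so does their maximum. These open sets cover $\B^n$, which proves the claim.

Let $\sigma(x)$ be the number of horoballs $B_p(a)$ containing $x$. Then $\sigma\le M$ by Lemma \ref{horoballs}(ii). Let $x$ lie in the open set $U=\{\sigma\ge2\}$. Choose $p$ with $u_p(x)=u(x)$, and $p'\ne p$ with $x\in B_{p'}(a)$, and let $P$ be their span. Lemma \ref{horoballs}(i), together with $|\la p,p'\ra|\ge1$, gives
$$|\la p,p'\ra|<a\le d_Z,\qquad f_P(x)<a,\qquad u(x)<a<M.$$
So $P$ lies in some $W\in\W$, and $f_W(x)\le f_P(x)<a$. Near $x$ we thus have $\Psi=g(f_W)$ and $dd^c\Psi\ge\theta$. It follows that $S\ge M\mathbf 1_U\theta$. Using \eqref{horoweight}, we get
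\begin{align*}
(1+\tau)\theta+dd^c\Phi&=S+(1-\sigma)\theta+\sum_p\big(a\mathbf 1_{B_p(a)}-\mathbf 1_{B_p(1)}\big)\eta_p\\
&\ge(M\mathbf 1_U+1-\sigma)\theta\ge0 .
\end{align*}

Finally, the set $\{u_p>M\}$ meets no other horoball of depth $a$, and on it $\Psi$ depends only on $\zeta$. Since $-u_p=\frac1{4\pi}\log|q|^2+|\zeta|^2$, the last assertion holds with $h=a|\zeta|^2+M\Psi+\log a+1$.
\end{proof}

\section{$\Q$-vector bundles and Base loci}\label{loci}

We use $\Q$-vector bundles as in \cite[\S6.2]{Laz} and base loci as in \cite{BKK}. Let $E$ be a vector bundle on $\Xb$, let $G$ be a $\Q$-divisor, and let $H$ be an ample divisor. The stable base locus $\mathbf B(E\la G\ra)$ consists of the points at which no bundle $S^kE\otimes O(kG)$, with $k>0$ and $kG$ integral, is generated by global sections. The augmented base locus, or non-ample locus, is
$$\Bp(E\la G\ra)=\bigcap_{\epsilon\in\Q_{>0}}\mathbf B(E\la G-\epsilon H\ra).$$
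It is empty exactly when $E\la G\ra$ is ample. We say that $E\la G\ra$ is \emph{ample modulo} a closed subset $\Sigma$ if $\Bp(E\la G\ra)\subset\Sigma$.

\begin{Lemma}\label{base}
Let $G$ and $G'$ be $\Q$-divisors on $\Xb$.
\begin{enumerate}
\item If $E\la G'\ra$ is nef, then $\Bp(E\la G'+G\ra)\subset\Bp(G)$.
\item Suppose $G$ has a singular metric with plurisubharmonic weights whose Lelong number at $y$ is zero. If $G'$ is ample, then $y\notin\Bp(G+G')$.
\item If $\Bp(G)\subset\Sigma$ and $G_{|\Sigma}$ is ample, then $G$ is ample.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $y\notin\mathbf B(G-2\epsilon H)$. The bundle $E\la G'+\epsilon H\ra$ is ample, so its sufficiently divisible symmetric powers are globally generated. Multiply their sections by a section of a multiple of $G-2\epsilon H$ that is nonzero at $y$.

(ii) Let $\varphi$ be the weight. By Siu's uniform global generation theorem, there is an ample $H$ such that $O(kG+H)\otimes\mathcal I(k\varphi)$ is globally generated whenever $kG$ is integral. By Skoda's lemma the multiplier ideal $\mathcal I(k\varphi)$ is trivial at $y$. For both results see \cite[Chapters 5 and 6]{Dem}. Thus $y\notin\mathbf B(G+H/k)$, and $G'-2H/k$ is ample for large $k$.

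(iii) For small $\epsilon>0$, the divisor $G-\epsilon H$ has stable base locus in $\Sigma$ and is ample on $\Sigma$. So it is nef.
\end{proof}

\section{Positivity of $\lgcot$}\label{pos}

The next two lemmas compare $\lgcot$ with $L$. The first is an algebraic form of the curvature inequality used in \cite{Mem}.

\begin{Lemma}\label{nef}
The $\Q$-vector bundle $\lgcot\la-L\ra$ is nef.
\end{Lemma}

\begin{proof}
The bundle $\lgcot_{|D}$ is an extension of $O_D$ by $\Omega^1_D$, so it is nef, and $L_{|D}\equiv0$. Now let $\nu:C\to\Xb$ be a map from a smooth projective curve with image not in $D$, and let $G$ be a quotient line bundle of $\nu^*\lgcot$. A local generator $\xi$ of $G^{-1}$ is a logarithmic vector field along $\nu$. The holomorphic bisectional curvature of $\B^n$ is at most $-1/2$, so $dd^c\log\|\xi\|^2\ge\nu^*\theta$ over $X$. Hence the induced metric on $G-\nu^*L$ has subharmonic weights over $X$. Near $D$ its weight is, up to a constant,
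$$\log\big(u_p\|\xi\|^2\big)=\log\big(|d\zeta(\xi)|^2+|\partial u_p(\xi)|^2/u_p\big).$$
This is bounded above, so it extends subharmonically. Therefore $\deg(G-\nu^*L)\ge0$.
\end{proof}

\begin{Lemma}\label{conormal}
Let $Y\subset X$ be irreducible and totally geodesic of dimension $m<n$, and let $\nu:Y'\to\Xb$ be the normalization of $\Yb$. Then $Y'$ is smooth and $\nu$ is an immersion transverse to $D$. The conormal bundle $\mathcal N^*$ is a direct summand of $\nu^*\lgcot$, and
$$\det\mathcal N^*\equiv(n-m)\nu^*L,\qquad K_{Y'}+\nu^*D\equiv(m+1)\nu^*L.$$
\end{Lemma}

\begin{proof}
If a null vector $p$ is not in $W$, its projection to $W$ is a negative vector, and so $u_p$ is bounded on $\B_W$. Hence a branch of $\Yb$ at the boundary component at $p$ comes from some $W\ni p$. In suitable coordinates $(\zeta',\zeta'',q)$ it is given by $\zeta''=0$. This proves the first assertion.

Along $\zeta''=0$, the orthogonal complement of the tangent bundle is spanned by the holomorphic fields $\partial/\partial\zeta''_j$. So the orthogonal splitting is holomorphic, and it extends to a splitting of $\nu^*T_{\Xb}(-\log D)$. These fields are mutually orthogonal, with squared norm a constant multiple of $1/u_p$. Hence $\det\mathcal N^*-(n-m)\nu^*L$ has a smooth flat metric. The last formula follows by taking determinants.
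\end{proof}

\begin{Proposition}\label{line}
Under the assumptions of Theorem \ref{A}, we have $\Bp(L-rD)\subset\Zb$.
\end{Proposition}

\begin{proof}
We first choose $a$ and $\tau$ as in Proposition \ref{weight} with $4\pi r(1+\tau)<a$. If $Z=\emptyset$, take $a=d$ and $\tau$ small. Otherwise put $b=\frac17w_Z^{1/(2n+1)}$, so that \eqref{range} reads $4\pi r(1/d_Z+2/b)<1$. If $b<1$, then $r<d/4\pi$, and the case $Z=\emptyset$ applies. If $b\ge1$, take $a=\min(d_Z,b)$ and $\tau=a/b$. Then
$$\frac{4a(7a)^{2n}}\tau\le(7b)^{2n+1}=w_Z,\qquad \frac{1+\tau}a\le\frac1{d_Z}+\frac2b,$$
as required.

Choose a rational $r'>r$ such that $\lambda=4\pi r'/a$ is less than $1/(1+\tau)$. The function $\lambda\Phi$ defines a metric on $L-r'D$ with curvature $\theta+\lambda\,dd^c\Phi\ge0$ on $X$. By \eqref{localweight} its weight near $D$ is
$$-(1-\lambda)\log u_p+\lambda h(\zeta).$$
This is locally bounded above, so it extends plurisubharmonically across $D$. Since $\log u_p=o(|\log|q||)$, the Lelong numbers vanish outside $\Zb$. Finally, for small $\epsilon>0$, the divisor $L-rD$ is a combination with positive coefficients of $L-r'D$ and the ample divisor $L-\epsilon D$. Apply Lemma \ref{base}(ii).
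\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemmas \ref{nef} and \ref{base}(i) give
\begin{equation}\label{inclusion}
\Bp\big(\lgcot\la-rD\ra\big)\subset\Bp(L-rD),
\end{equation}
so the first assertion follows from Proposition \ref{line}. By Lemma \ref{conormal}, the condition in the second assertion says that $L-rD$ is ample on $\Zb$. If it holds, then $L-rD$ is ample by Lemma \ref{base}(iii), and we conclude by \eqref{inclusion}. Conversely, if $\lgcot\la-rD\ra$ is ample, then so is its quotient $\mathcal N^*\la-rD\ra$ on each $\Yb$. The determinant of this quotient is numerically $(n-\dim Y)(L-rD)_{|\Yb}$.
\end{proof}

\section{Totally geodesic subvarieties of congruence quotients}\label{arith}

For a lattice $\Lambda$ in a hermitian space, let $\SU(\Lambda)$ be its stabilizer in the special unitary group, and let $\SU(\Lambda)(k)$ be the subgroup acting trivially on $\Lambda/k\Lambda$. We call $\Gamma$ a \emph{congruence lattice} if it contains, with finite index, the image of some $\SU(\Lambda_0)(k_0)$. Here $\Lambda_0\subset\C^{n+1}$ is a lattice over the integers $O_F$ of an imaginary quadratic field $F$, on which $\la\,,\ra$ takes values in $F$. Throughout this section $\Gamma$ is a congruence lattice.

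\begin{definition}
A subspace $W$ of dimension $m+1\ge2$ has \emph{height at most $A$} if it has a basis of cusp vectors $p_0,\dots,p_m$ with $|\la p_j,p_k\ra|\le A$ for all $j,k$.
\end{definition}

Such a $W$ is indefinite, and $W=\C^{n+1}$ is allowed. We let $\SU(W)$ act trivially on $W^\perp$. Until Proposition \ref{select} we fix $W$ of height at most $A$, with $A\ge2$. All implied constants depend only on $n$.

\begin{Lemma}\label{lattice}
There are a basis $v_0,\dots,v_m$ of $W$ consisting of null vectors, and the ring of integers $O$ of an imaginary quadratic field of discriminant $-\Delta$ with $\Delta\le4A^6$, such that, for $\Lambda=\bigoplus_jOv_j$:
\begin{enumerate}
\item the numbers $i\la v_j,v_k\ra$ lie in $O$ and have modulus at most $A^3$;
\item the group $\Gamma_\Lambda$ of elements of $\SU(\Lambda)$ with image in $\Gamma$ contains $T_{v_0},\dots,T_{v_m}$, and contains $\SU(\Lambda)(k)$ for some $k$.
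\end{enumerate}
\end{Lemma}

\begin{proof}
Every element of $\SU(n,1)$ with image in $\Gamma$ has a power in $\SU(\Lambda_0)$. So $N_p$ preserves $F\Lambda_0$ for every cusp vector $p$, and any product of the $T_p$ has trace in $O_F$. Hence the same holds for products of the $N_p$.

Put $v_0=p_0$, and $v_j=N_{p_j}p_0=i\la p_0,p_j\ra p_j$ for $j\ge1$. For $j,k\ge1$ we have
\begin{align*}
i\la v_j,v_0\ra&=-|\la p_0,p_j\ra|^2=\tr(N_{p_j}N_{p_0})\in\Z,\\
i\la v_j,v_k\ra&=i\la p_0,p_j\ra\la p_j,p_k\ra\la p_k,p_0\ra=-\tr(N_{p_k}N_{p_j}N_{p_0})\in O_F.
\end{align*}
If $m\ge2$, take $O=O_F$. The imaginary part of $i\la v_1,v_2\ra$ is half the Gram determinant of $p_0,p_1,p_2$, so it is nonzero. Thus $\sqrt\Delta/2\le A^3$. If $m=1$, take $O=\Z[i]$. In this case $i\la\,,\ra$ has a real antisymmetric matrix in the basis $v_0,v_1$, so $\SU(W)=\SL_2(\R)$ and $\SU(\Lambda)=\SL_2(\Z)$. This proves (i) in both cases.

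By (i), $T_v\in\SU(\Lambda)$ for every null vector $v\in\Lambda$. For $j\ge1$, the element $T_{v_j}$ is the power of $T_{p_j}$ with exponent $|\la p_0,p_j\ra|^2$. So all $T_{v_j}$ lie in $\Gamma_\Lambda$.

The line $\C p_0$ is the image of $N_{p_0}$, so it is defined over $F$. Hence the $v_j$, after multiplication by one common scalar, lie in $F\Lambda_0$. The matrix units in the basis $(v_j)$, extended by zero on $W^\perp$, are therefore endomorphisms of $F\Lambda_0$. If $\gamma\in\SU(\Lambda)(k)$, then $\gamma-1$ is a combination of them with coefficients in $kO_F$. For $k$ sufficiently divisible, it follows that $\gamma\in\SU(\Lambda_0)(k_0)$.
\end{proof}

\begin{Lemma}\label{lie}
The elements $N_{v_0},\dots,N_{v_m}$ generate the real Lie algebra $\su(W)$.
\end{Lemma}

\begin{proof}
This is clear for $m=1$. By induction, the algebra $\mathfrak h$ that they generate contains $\su(W')$, where $W'$ is the span of $v_0,\dots,v_{m-1}$. Write $W=W'\oplus\C e$ orthogonally, with $\la e,e\ra=1$. As an $\su(W')$-module,
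$$\su(W)=\su(W')\oplus\mathfrak z\oplus\mathfrak m .$$
Here $\mathfrak z$ is the one-dimensional centralizer of $\su(W')$, and $\mathfrak m\cong W'$ consists of the maps $X_w(x)=\la x,e\ra w-\la x,w\ra e$ with $w\in W'$.

The vector $v_m$ lies in neither $W'$ nor $\C e$, so $N_{v_m}$ has a nonzero component $X_w$ in $\mathfrak m$. Since $\mathfrak z$ is a trivial module and $\mathfrak m$ has no trivial summand, $X_w\in\mathfrak h$. Choose a null vector $p\in W'$ with $\la w,p\ra\ne0$. Then $[N_p,X_w]=X_{N_pw}\in\mathfrak h$. The bracket $[X_w,X_{N_pw}]$ multiplies $e$ by $-2i|\la w,p\ra|^2\ne0$, so $\mathfrak z\subset\mathfrak h$. As $\mathfrak z$ acts on $\mathfrak m$ by imaginary scalars, $\mathfrak h\cap\mathfrak m$ is a nonzero complex submodule of $W'$. Hence it is all of $\mathfrak m$.
\end{proof}

The integer $k$ in Lemma \ref{lattice} is not controlled. The next proposition removes it.

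\begin{Proposition}\label{index}
The index of $\Gamma_\Lambda$ in $\SU(\Lambda)$ is at most $A^{O(1)}$.
\end{Proposition}

\begin{proof}
Let $\Theta\subset\Gamma_\Lambda$ be the group generated by the $T_{v_j}$, and put $\rho=\dim\su(W)\geq3$. Write $O=\Z[\varpi]$ with $|\varpi|^2\le\Delta$, and use the $\Z$-basis $(v_j,\varpi v_j)$ of $\Lambda$. The $T_{v_j}^{\pm1}$ are then integer matrices with entries of size at most $A^{O(1)}$.

Consider the real span of the conjugates of the $N_{v_j}$ by words of length at most $t$ in these matrices. It increases strictly with $t$ until it is $\Theta$-invariant, so it is invariant for $t=\rho$. It is then stable under $\operatorname{ad}N_{v_j}=\log\operatorname{Ad}T_{v_j}$, and it equals $\su(W)$ by Lemma \ref{lie}. We obtain a basis $N_1,\dots,N_\rho$ of $\su(W)$, consisting of integer matrices of size at most $A^{O(1)}$, with
$$N_j^2=0,\qquad 1+N_j\in\Theta .$$
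Choose $\rho$ matrix entries that give a nonzero $\rho\times\rho$ minor $J$ of this family. Put $\ell_0=2\rho^\rho$ and
$$k_1=\ell_0!\,|J|\,\Delta\,\big|\det(\la v_j,v_k\ra)\big|^2 .$$
This is a positive integer, and $k_1\le A^{O(1)}$. For a prime $\ell$, let $G_\ell=\SU(\Lambda\otimes\Z_\ell)$, let $G_\ell(\ell^s)$ be its subgroup of level $\ell^s$, and let $\Theta_\ell\subset G_\ell$ be the closure of $\Theta$. The polynomial map
$$P(t_1,\dots,t_\rho)=(1+t_1N_1)\cdots(1+t_\rho N_\rho)$$
sends $\Z_\ell^\rho$ into $\Theta_\ell$.

\emph{Step 1: all primes.} Let $\ell^e$ be the exact power of $\ell$ dividing $J$. Let $s\ge2e+1$, with $s\ge2$ if $\ell=2$. For $\gamma\in G_\ell(\ell^s)$, the logarithm $\log\gamma$ is divisible by $\ell^s$ and is congruent to $\gamma-1$ modulo $\ell^{s+1}$. It lies in the Lie algebra $\sum\Q_\ell N_j$. By Cramer's rule, $\log\gamma=\sum t_jN_j$ with $t_j\in\ell^{s-e}\Z_\ell$. Since $2(s-e)\ge s+1$, we get $P(t)\equiv\gamma$ modulo $\ell^{s+1}$. Thus $G_\ell(\ell^s)\subset\Theta_\ell G_\ell(\ell^{s+1})$. Iterating gives $G_\ell(\ell^s)\subset\Theta_\ell$.

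\emph{Step 2: primes $\ell\nmid k_1$.} The special unitary group of $\Lambda/\ell\Lambda$ is $\SL_{m+1}(\mathbb F_\ell)$ or $\SU_{m+1}(\mathbb F_\ell)$. It has order at most $\ell^\rho$ and is generated by elements of order $\ell$. The chosen $\rho$ entries of $P$ define a polynomial map $\mathbb F_\ell^\rho\to\mathbb F_\ell^\rho$ of degree at most $\rho$. Its Jacobian has degree at most $\rho^2<\ell/2$ and takes the value $J\ne0$ at the origin. So the Jacobian is nonzero at $\ell^\rho/2$ points or more. By B\'ezout's inequality each fiber contains at most $\rho^\rho$ such points. The reduction of $\Theta$ therefore has index at most $\ell_0<\ell$.

A subgroup of index less than $\ell$ contains every element of order $\ell$. So $\Theta$ surjects modulo $\ell$, and Step 1 with $s=1$ gives $\Theta_\ell=G_\ell$.

\emph{Step 3.} The closure of $\Theta$ in $\prod_\ell G_\ell$ contains $1+tN_{v_j}$ for every $t\in\prod_\ell\Z_\ell$. So it equals $\prod_\ell\Theta_\ell$. By Steps 1 and 2 it contains $\SU(\Lambda)(k_1^4)$. With $k$ as in Lemma \ref{lattice}, we get
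$$\SU(\Lambda)(k_1^4)\subset\Theta\cdot\SU(\Lambda)(k)\subset\Gamma_\Lambda .$$
The first group has index at most $k_1^{O(1)}$.
\end{proof}

We now show that $W$ is spanned by short cusp vectors at every point of $\B_W$ that is not too deep in a cusp.

\begin{Proposition}\label{short}
\begin{enumerate}
\item Let $y\in\B_W$ satisfy $u_p(y)\le A$ for all cusp vectors $p\in W$. Then $W$ is spanned by cusp vectors $p$ with $\|p\|_y\le A^{O(1)}$.
\item The volume of $\Gamma_\Lambda\backslash\B_W$ is at most $A^{O(1)}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $I\le A^{O(1)}$ be the index in Proposition \ref{index}. If $v\in\Lambda$ is a nonzero null vector, then $T_v^j\in\Gamma_\Lambda$ for some $1\le j\le I$. So $\C v$ contains a cusp vector $p$ with
\begin{equation}\label{cuspvector}
\|p\|_y^2\le I\,\|v\|_y^2 .
\end{equation}
If $v\in\Lambda$ and $0<\|v\|_y<1$, then $i\la v,v\ra\in O$ has modulus less than one, so $v$ is null. The assumption on $y$ and \eqref{cuspvector} then give $\|v\|_y^2\ge1/(IA)$.

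The covolume of $\Lambda$ for $\|\cdot\|_y$ is $(\sqrt\Delta/2)^{m+1}|\det(\la v_j,v_k\ra)|$, which lies between $2^{-n-1}$ and $A^{O(1)}$. By Minkowski's second theorem, $\Lambda$ has a $\Z$-basis $e_1,\dots,e_{2m+2}$ with
\begin{equation}\label{reduced}
\|e_j\|_y\le B,
\end{equation}
where $B=A^{O(1)}$ does not depend on $y$.

The quadratic form $\mathfrak q(v)=\sqrt\Delta\,\la v,v\ra$ takes values in $O\cap\R=\Z$ on $\Lambda$, and it vanishes at $v_0$. Its coefficients in the basis $(e_j)$ have size at most $A^{O(1)}$. Cassels \cite{Cas} proved that an isotropic integral quadratic form in $N$ variables, with coefficients of size at most $H$, has a nontrivial integral zero of size $O_N(H^{(N-1)/2})$. So $\Lambda$ contains a null vector $v\neq0$ with $\|v\|_y\le A^{O(1)}$.

Put $\mathfrak b(x)=\mathfrak q(x+v)-\mathfrak q(x)$. This is a nonzero real linear form, so we may assume $\mathfrak b(e_1)\ne0$. Let $e_j'=e_j$ if $\mathfrak b(e_j)\ne0$, and $e_j'=e_j+e_1$ otherwise. The vectors
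$$\mathfrak q(e'_j)\,v-\mathfrak b(e'_j)\,e'_j\in\Lambda$$
are null and have norm at most $A^{O(1)}$. Together with $v$ they span $W$. Now apply \eqref{cuspvector}.

(ii) Let $\Sigma$ be the set of $y\in\B_W$ with $u_p(y)\le2$ for all cusp vectors $p\in W$. Each $y\in\Sigma$ admits a basis satisfying \eqref{reduced}. The matrix $(i\la e_j,e_k\ra)$ has entries in $O$ of modulus at most $B^2$, so there are at most $A^{O(1)}$ possibilities for it. Two bases with the same matrix differ by a real linear map preserving $\la\,,\ra$. Such a map is complex linear, by nondegeneracy, and its determinant is one of the at most six units of $O$. So these bases form at most $A^{O(1)}$ orbits under $\Gamma_\Lambda$.

Suppose that one basis satisfies \eqref{reduced} at both $y$ and $y'$. Cramer's rule and the lower bound for the covolume give $\|v\|_{y'}\le A^{O(1)}\|v\|_y$ for all $v\in W$. By \eqref{norms}, $\dist(y,y')=O(\log A)$. Thus $\Gamma_\Lambda\backslash\Sigma$ is covered by $A^{O(1)}$ balls of radius $O(\log A)$, and its volume is at most $A^{O(1)}$.

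Finally, in each cusp of $\Gamma_\Lambda\backslash\B_W$ the volume of $\{u_p>t\}$ is proportional to $t^{-m}$ for $t\ge1$. So the volume of $\{u_p>2\}$ is at most that of $\{1<u_p\le2\}$. The latter sets are disjoint and lie in $\Sigma$.
\end{proof}

\begin{Proposition}\label{select}
Let $w\ge2$. Either $\vol(X)\le w^{O(1)}$, or there is a totally geodesic subvariety $Z\subsetneq X$ with $d_Z\ge w$ and $w_Z\ge w$ whose components are noncompact and have volume at most $w^{O(1)}$.
\end{Proposition}

\begin{proof}
There is $\beta\ge1$, depending only on $n$, with the following property.
\begin{quote}
$(*)$ Let $W$ have height at most $A$, where $A\ge w$. If $f_W(x)<w$ and $u(x)\le1$, then $W$ is spanned by cusp vectors with $\|p\|_x^2\le A^\beta$.
\end{quote}
Indeed, let $y\in\B_W$ be the point nearest to $x$. Then $e^{\dist(x,y)}\le4(1+w)\le8A$, so $u(y)\le8A$ by \eqref{norms}. Apply Proposition \ref{short}(i) with $8A$ in place of $A$, and use \eqref{norms} again.

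Put $A_m=w^{\beta^{m-1}}$. Call a subspace of dimension $m+1$ \emph{small} if it has height at most $A_m$. If $\C^{n+1}$ is small, then $\vol(X)\le w^{O(1)}$ by Proposition \ref{short}(ii). Otherwise let $\W$ be the set of small subspaces that are maximal under inclusion. It is $\Gamma$-invariant. Two distinct cusp vectors with $|\la p,p'\ra|\le w$ span a small plane, so the relative depth of $\W$ is at least $w$. We check the two conditions of Definition \ref{relative}.

Let $W\in\W$ have dimension $m+1$, and suppose that $U_W(w)$ meets $B_p(1)$, where $p\notin W$. The set $\{f_W<w\}$ is connected. It meets $B_p(1)$, and it also meets the horoball $B_{p'}(1)$ of any cusp vector $p'\in W$. So it contains a point $x$ with $u_p(x)=u(x)=1$. By $(*)$, the space $W+\C p$ is spanned by cusp vectors of squared norm at most $A_{m+1}$ at $x$. By \eqref{norms} it is small, which contradicts the maximality of $W$. This proves condition (ii).

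Next suppose that $x\in U_{W_1}(w)\cap U_{W_2}(w)$, where $W_1\ne W_2$ lie in $\W$ and $m+1=\dim W_1\ge\dim W_2$. If $u_p(x)>1$ for some $p$, then $p\in W_1\cap W_2$ by condition (ii). We may then decrease $\operatorname{Im}z$, keeping $\zeta$ fixed, until $u_p(x)=1$. By \eqref{vertical} the point stays in both collars. So we may assume $u(x)\le1$. By $(*)$ and \eqref{norms}, $W_1+W_2$ has height at most $A_{m+1}$. Its dimension is at least $m+2$, so it is small. This again contradicts maximality, and proves condition (i).

Thus $\W$ has width at least $w$, and it comes from a totally geodesic subvariety $Z$. Each $W\in\W$ contains cusp vectors, so the components of $Z$ are noncompact. Their volumes are bounded by Proposition \ref{short}(ii).
\end{proof}

\section{Positivity of $\lgcot$ for congruence lattices}\label{cong}

The converse in Theorem \ref{B} comes from the following inequality.

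\begin{Lemma}\label{degree}
Let $V\subset\Xb$ be irreducible of dimension $m$, meeting both $X$ and $D$. If $R>0$ and $L-RD$ is pseudo-effective on a resolution of $V$, then $L^m\cdot V\ge(4\pi)^{1-m}R$.
\end{Lemma}

\begin{proof}
The class $L-D/4\pi$ is nef and $L_{|D}\equiv0$. Hence
$$0\le(L-RD)\cdot(L-D/4\pi)^{m-1}\cdot V=L^m\cdot V-(4\pi)^{1-m}R\,\big((-D)^{m-1}\cdot D\cdot V\big).$$
The last intersection number is a positive integer, because $-D_{|D}$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{C}]
If $R<1/4\pi$, take $Z=\emptyset$. Otherwise apply Proposition \ref{select} with $w=(64\pi R)^{2n+1}$, and note that $w^{O(1)}\le CR^\kappa$ for suitable $C$ and $\kappa$. In the first alternative take $Z=X$. In the second, the left side of \eqref{range} is at most $15/16$ for $r\le R$, and Theorem \ref{A} applies. In every case we also have, by Proposition \ref{line},
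\begin{equation}\label{linecong}
\Bp(L-rD)\subset\Zb\qquad\text{for rational }0<r\le R.
\end{equation}

For the converse, let $Y$ be irreducible, noncompact and totally geodesic of dimension $m$. Suppose that $Y\not\subset\Bp(\lgcot\la-rD\ra)$. Then some symmetric power of this bundle is generated by global sections at a general point of $Y$. Taking determinants, we see that $L-\frac{n}{n+1}rD$ is pseudo-effective on $\Yb$. Since the invariant metric is good in the sense of Mumford \cite{Mum},
$$L^m\cdot\Yb=\int_Y\theta^m=\frac{m!\vol(Y)}{(4\pi)^m}.$$
Lemma \ref{degree} now gives $\vol(Y)\ge\frac{4\pi n}{(n+1)m!}\,r>r/n!$.

Corollary \ref{C} is the case $R=c\vol(X)^\delta$, with $\delta=1/\kappa$ and $Cc^\kappa<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $Y$ be a totally geodesic curve whose normalization has genus $g$ and $k\geq1$ punctures. By Lemma \ref{conormal},
$$\deg\mathcal N^*\la-rD\ra=(L-rD)\cdot\Yb=k\Big(\frac12+\frac{g-1}k-r\Big).$$
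If this number is at most zero, then $\Yb$ lies in the augmented base locus, because $\mathcal N^*\la-rD\ra$ is a quotient of $\nu^*\lgcot\la-rD\ra$.

For the other inclusion, $L-rD$ is big by \eqref{linecong}. Let $L-rD=P+N$ be its Zariski decomposition. By \cite[Example 1.11]{ELMNP}, $\Bp(L-rD)$ is the union of the curves on which $P$ has degree zero, and these include the components of $N$. All these curves are components of $\Zb$, so they are pairwise disjoint. If $\Yb$ is one of them, then $(L-rD)\cdot\Yb=N\cdot\Yb\le0$, since the components of $N$ have negative self-intersection. We conclude by \eqref{inclusion}.
\end{proof}

\begin{Remark}\label{examples}
Let $\Lambda_0=O_F^{n+1}$ with the standard form, and let $G=\SU(\Lambda_0)(3)$. This group is neat, so its subgroups of finite index have smooth toroidal compactifications.

(i) \emph{The subvariety $Z$ is needed.} Let $e$ be a standard basis vector with $\la e,e\ra=1$, and put $\Gamma_k=\{\gamma\in G:\gamma e\equiv e\bmod k\}$. The orbit $Ge$ is infinite, so the covolume of $\Gamma_k$ tends to infinity. Every $\Gamma_k$ contains $G\cap\SU(e^\perp)$. Hence the depth stays bounded, and the image of $\B_{e^\perp}$ is a noncompact divisor of bounded volume. By Theorem \ref{B}, the range in which $\lgcot\la-rD\ra$ is ample stays bounded too.

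(ii) \emph{The congruence hypothesis is needed.} Hirzebruch \cite{Hir} found a toroidal compactification which is a blown-up abelian surface. Its lattice is arithmetic \cite{Hol}. Isogenies of the abelian surface give \'etale covers of arbitrarily large volume and of Kodaira dimension zero. On these covers the determinant $K_{\Xb}+(1-2r)D$ is not big for $r\ge1/2$. So for such $r$ the bundle $\lgcot\la-rD\ra$ is not ample modulo any proper subvariety.

(iii) \emph{One has $\delta\le1/(n^2+2n)$.} For a large prime $\ell$, let $\pi:\Xb_\ell\to\Xb$ be the principal congruence cover of level $\ell$ of the compactification of $G\backslash\B^n$. Its degree is at least a constant times $\ell^{n^2+2n}$. We have $\pi^*L=L_\ell$ and $\pi^*D\le\ell D_\ell$. If the twisted bundle on $\Xb_\ell$ is ample modulo a proper subvariety, then taking determinants shows that $L-\frac{nr}{(n+1)\ell}D$ is pseudo-effective on $\Xb$. This forces $r=O(\ell)$. We do not know whether Corollary \ref{C} holds for every $\delta<1/(n^2+2n)$.
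\end{Remark}

\section{Application to Hyperbolicity of subvarieties}\label{hyp}

\begin{proof}[Proof of Corollary \ref{E}]
By Wang's theorem \cite{Wan}, for $n\ge2$ the group $\operatorname{PU}(n,1)$ has only finitely many conjugacy classes of lattices of covolume below a given bound. So we may assume that $R=c\vol(X)^\delta\ge2$.

(i) The inclusion $\lgcot\otimes O(-D)\subset\Cot$ is an isomorphism over $X$. Apply Corollary \ref{C} with $r+1$ in place of $r$.

(ii) Let $m=\dim V\geq1$ and let $\nu:V'\to V$ be a resolution. The same inclusion gives a nonzero map
$$\nu^*{\textstyle\bigwedge^m}\big(\lgcot\otimes O(-D)\big)\longrightarrow K_{V'} .$$
By Lemma \ref{nef}, the source becomes nef after twisting by $-m\,\nu^*(L-D)$. So $K_{V'}-m\,\nu^*(L-D)$ is pseudo-effective. By \eqref{linecong}, $\nu^*(L-2D)$ is big. Since $L-D=\frac12L+\frac12(L-2D)$, the divisor $K_{V'}-\frac m2\nu^*L$ is big. As $L$ is nef, $V$ is of general type and
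$$\vol(K_{V'})\ge(m/2)^m\,L^m\cdot V .$$
If $V$ meets $D$, then \eqref{linecong} and Lemma \ref{degree} give $L^m\cdot V\ge(4\pi)^{1-m}R$.

(iii) Let $f:\C\to\Xb$ be holomorphic and let $H$ be ample. Every section of $S^k\Cot\otimes O(-H)$ pulls back to zero under $f$, by the fundamental vanishing theorem \cite{Dem97}. By (i) with $r=0$, the derivative of $f$ therefore vanishes on $f^{-1}(X\setminus Z)$. If $f$ is nonconstant, this open set is empty.
\end{proof}

\end{document}
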